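\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[3]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The JIMWLK evolution in the continuum and its Balitsky--Kovchegov limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The JIMWLK equation of high-energy quantum chromodynamics prescribes a stochastic evolution of an $\SU(N)$-valued field on $\R^2$. Its kernel fails to be square integrable both at zero and at infinity. For initial fields that are H\"older continuous in mean square, we prove that: (a) the Langevin equation without cutoffs has a unique solution for all times, with a stability estimate independent of $N$, and regularized equations converge to it; (b) the corresponding Fokker--Planck equation has a unique solution; (c) as $N\to\infty$, factorization of the Balitsky hierarchy propagates for all times, and the dipole converges to the solution of the Balitsky--Kovchegov equation. Its variance and bias are $O(N^{-2})$ if the initial mean square error is of this order. The results apply to the screened McLerran--Venugopalan state on the whole plane.
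\end{abstract}

\section{The Setup}

\subsection{Introduction}

A fast quark that crosses a hadron or a nucleus at the transverse position $x\in\R^2$ has its colour rotated by a matrix $U_x\in\SU(N)$, called a Wilson line. Scattering amplitudes are averages of products of these matrices. Their dependence on the rapidity $Y$ is described, at leading logarithmic order, by the hierarchy of Balitsky \cite{Bal}. An alternative description is the JIMWLK equation \cite{JKLW,ILM,Wei}, a Fokker--Planck equation for the law of the field $U$. We use the time $t=\alpha_sNY/\pi$, where $\alpha_s$ is the coupling constant.

The equation has a Langevin form \cite{Wei,BIW}. In the version of Lappi and M\"antysaari \cite{LM}, one infinitesimal step is
\begin{equation}\label{step}
U_x\mapsto \exp\Big(-\int k(x-z)\cdot U_z\,dB_z\,U_z^*\Big)\,U_x\,
\exp\Big(\int k(x-z)\cdot dB_z\Big).
\end{equation}
Here $B$ is a two-component white noise with values in the Lie algebra, and
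\[
k(x)=\frac{x}{\sqrt{2\pi}\,|x|^2}.
\]
On a finite lattice, \eqref{step} defines an ordinary diffusion, and this is how it is simulated \cite{RW,LM}.

In the continuum neither exponent in \eqref{step} exists, since $\int|k|^2$ diverges at zero and at infinity. The divergence at infinity is a global colour rotation and can be subtracted. The divergence at zero cancels between the two exponents only if $U$ has some continuity in $x$. That continuity has to be propagated by a nonlinear equation driven by white noise. Moreover, the standard initial states are translation invariant, so one cannot expect their local H\"older norms to be bounded on the plane.

\subsection{Correlation functions}

Let $\tau=N^{-1}\tr$ and $G_{xy}=U_x^*U_y$. The \emph{multipole of order $n$} at $p=(p_1,\dots,p_{2n})$ is
\begin{equation}\label{multi}
Q(p)=\tau\big(G_{p_1p_2}G_{p_3p_4}\cdots G_{p_{2n-1}p_{2n}}\big).
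\end{equation}
For $n=1$ this is the \emph{dipole} $S_{xy}=\tau(G_{xy})$. The first equation of the hierarchy is
\begin{equation}\label{bal}
\frac{d}{dt}\E S_{xy}=\int_{\R^2} M(x,y,z)\,\E\big[S_{xz}S_{zy}-S_{xy}\big]\,dz,
\end{equation}
where
\[
M(x,y,z)=|k(x-z)-k(y-z)|^2=\frac{|x-y|^2}{2\pi|x-z|^2|z-y|^2}.
\]
The equation for $\E S_{xz}S_{zy}$ contains further Wilson lines, and the chain never closes. The equation for $n$ lines has of the order of $n^2$ terms, and $M$ is not integrable in $z$. Direct iteration therefore gives no useful bound.

We work instead with two solutions $U,U'$ driven by the same noise, and with their \emph{overlap}
\begin{equation}\label{overlap}
T_{xy}=\tau(G_{xy}G'_{yx}).
\end{equation}
The overlap satisfies \eqref{bal} exactly, at every $N$. Since $2-2\re T_{xy}$ is the squared distance between $G_{xy}$ and $G'_{xy}$, this one equation gives a closed inequality for the distance between two solutions. Most of the paper rests on that inequality.

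\subsection{Mean-field description}

For large $N$ one expects $\E S_{xz}S_{zy}\simeq\E S_{xz}\,\E S_{zy}$. Then \eqref{bal} becomes the Balitsky--Kovchegov (BK) equation \cite{Bal,Kov}
\begin{equation}\label{BK}
\frac{d}{dt}s_t(x,y)=\int_{\R^2}M(x,y,z)\big[s_t(x,z)s_t(z,y)-s_t(x,y)\big]\,dz .
\end{equation}
For $1-s$ this is a nonlocal equation of Fisher--KPP type \cite{MP}. Large-$N$ equations for higher multipoles were obtained by the same factorization in \cite{JK,DMMX}. The accuracy of \eqref{BK} has been examined numerically \cite{RW,KKRW}. We know of no earlier proof of continuum well-posedness for the JIMWLK equation, or of the limit $N\to\infty$ for its continuum solutions.

\subsection{The aims of the paper}

We establish:
\begin{itemize}
\item existence, pathwise uniqueness and stability for all times, and convergence of regularizations (Theorems \ref{main} and \ref{reg});
\item uniqueness for the Fokker--Planck equation (Theorem \ref{FP});
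\item propagation of factorization for multipoles of every order (Theorem \ref{fact});
\item convergence of dipoles and overlaps to the unique solution of \eqref{BK}, with variance and bias $O(N^{-2})$ (Theorems \ref{BKu} and \ref{rate}).
\end{itemize}

\section{The Mathematical Framework and the Model}

For an $N\times N$ matrix $X$ put $\|X\|^2=\tau(X^*X)$. This norm is invariant under multiplication by unitaries, and $|\tau(XY)|\le\|X\|\|Y\|$. Let $e_0=iN^{-1}1,e_1,\dots,e_{N^2-1}$ be a basis of the anti-Hermitian matrices, orthonormal for $N\tr(X^*Y)$. Then
\begin{equation}\label{fierz}
\sum_a e_aXe_a=-\tau(X)1,\qquad \sum_a|\tau(e_aX)|^2=N^{-2}\|X\|^2 .
\end{equation}
On a filtered probability space satisfying the usual conditions, let $B^a=(B^{a,1},B^{a,2})$ be independent white noises on $\R^2\times\R_+$ relative to the filtration. Integrals in $z$ are over $\R^2$ unless a domain is shown.

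We subtract the global rotation by replacing $k(x-z)$ with
\begin{equation}\label{r}
r(x,z)=k(x-z)-k(-z)\mathbf 1_{\{|z|\ge1\}}.
\end{equation}
This is not a cutoff: $|r(x,z)-r(y,z)|^2=M(x,y,z)$, and only such differences enter the equations for multipoles (Lemma \ref{loop}). The function $r(x,\cdot)$ is square integrable outside every neighbourhood of $x$.

For fixed $z$, $a$ and a component $\iota\in\{1,2\}$, the step \eqref{step} moves $U_x$ along the curve
\begin{equation}\label{curve}
U_x^\theta=\exp\big(-\theta r_\iota(x,z)U_ze_aU_z^*\big)\,U_x\,\exp\big(\theta r_\iota(x,z)e_a\big).
\end{equation}
The noise coefficient is the first derivative at $\theta=0$. The drift is half the second derivative, summed over $a,\iota$ and integrated over $z$. By \eqref{fierz}, the resulting It\^o equation is
\begin{align}\label{sde}
dU_x={}&\sum_a\int\big(U_xe_a-U_ze_aU_z^*U_x\big)\,r(x,z)\cdot B^a(dz,dt)\\
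&+\int|r(x,z)|^2\big(S_{zx}U_z-U_x\big)\,dz\,dt .\nonumber
\end{align}
The term $a=0$ vanishes, so only the traceless part of the noise acts. Again by \eqref{fierz},
\begin{equation}\label{coef}
\tfrac12\sum_a\|U_xe_a-U_ze_aU_z^*U_x\|^2=\|S_{zx}U_z-U_x\|^2=1-|S_{xz}|^2\le\|U_x-U_z\|^2 .
\end{equation}

Fix $\gamma\in(0,1)$. For jointly measurable $\SU(N)$-valued random fields $U,U'$, set
\[
[U,U']_\gamma^2=\sup_{x\ne y}\frac{\E\|G_{xy}-G'_{xy}\|^2}{|x-y|^{2\gamma}},\qquad
[U]_\gamma^2=[U,1]_\gamma^2=\sup_{x\ne y}\frac{\E\|U_x-U_y\|^2}{|x-y|^{2\gamma}} .
\]
Since $\|U_x-U_y\|\le2$, finiteness of $[U]_\gamma$ implies that of $[U]_\sigma$ for $0<\sigma<\gamma$.

\begin{definition}
A \emph{solution} is a field $U_{t,x}\in\SU(N)$, progressively measurable jointly with $x$, such that $[U_t]_\gamma$ is locally bounded in $t$ and, for every $x$, the integral form of \eqref{sde} holds almost surely.
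\end{definition}

By \eqref{coef}, both integrals in \eqref{sde} are defined for such a field, and the first is a square integrable martingale. The constant field $1$ is a solution.

\begin{definition}\label{regdef}
A \emph{regularization} is a sequence of measurable kernels $r^j$ with the following properties.
\begin{itemize}
\item[(a)] For each $j$, the map $x\mapsto r^j(x,\cdot)$ is bounded and Lipschitz with values in $L^2(\R^2;\R^2)$.
\item[(b)] $|r^j(x,z)-r^j(y,z)|^2\le\Lambda M(x,y,z)$, with $\Lambda$ independent of $j$.
\item[(c)] For each $x$, $r^j(x,\cdot)\to r(x,\cdot)$ almost everywhere, and $\bar r(x,\cdot):=\sup_j|r^j(x,\cdot)|$ is square integrable outside every neighbourhood of $x$.
\end{itemize}
\end{definition}

Applying (b) with a fixed $y\ne x$ for $z$ near $x$, and (c) elsewhere, we get
\begin{equation}\label{dom}
\int\bar r(x,z)^2\min(1,|x-z|)^\gamma\,dz<\infty .
\end{equation}
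An example, with $\eps=1/j$, is
\begin{equation}\label{ex}
r^j(x,z)=\Big(\frac{x-z}{\sqrt{2\pi}\,(|x-z|^2+\eps^2)}-k(-z)\mathbf 1_{\{|z|\ge1\}}\Big)\mathbf 1_{\{|z|\le j\}} .
\end{equation}
Here (b) holds with $\Lambda=1$. To see this, apply the identity $\big|A/|A|^2-A'/|A'|^2\big|=|A-A'|/(|A||A'|)$ to $A=(x-z,\eps)$ and $A'=(y-z,\eps)$ in $\R^3$. Property (a) is clear, and (c) holds because the bracket in \eqref{ex} is $O(|z|^{-2})$ at infinity, uniformly in $j$.

\section{The Evolution of the Field and its Correlation Functions}

\subsection{The statements}

For a unit vector $\mathbf e\in\R^2$, define
\begin{equation}\label{chi}
\chi_\gamma=\int M(0,\mathbf e,z)\Big[\big(|z|^\gamma+|z-\mathbf e|^\gamma\big)^2-1\Big]dz .
\end{equation}
The integrand is nonnegative. It is $O(|z|^{\gamma-2})$ near $0$, has the same order near $\mathbf e$, and is $O(|z|^{2\gamma-4})$ at infinity. Hence $\chi_\gamma<\infty$. Initial fields are always assumed measurable with respect to the $\sigma$-algebra at time zero.

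\begin{theorem}\label{main}
Let $N\ge2$ and $[U_0]_\gamma<\infty$. Then \eqref{sde} has a solution on $[0,\infty)$ starting from $U_0$, and it is pathwise unique. Any two solutions driven by the same noise satisfy
\begin{equation}\label{stab}
[U_t,U_t']_\gamma^2\le e^{\chi_\gamma t}\,[U_0,U_0']_\gamma^2 .
\end{equation}
In particular, $[U_t]^2_\gamma\le e^{\chi_\gamma t}[U_0]^2_\gamma$.
\end{theorem}

\begin{theorem}\label{reg}
Let $[U_0]_\gamma<\infty$ and let $(r^j)$ be a regularization. Then \eqref{sde} with $r^j$ in place of $r$ has a unique solution $U^j$ starting from $U_0$. For all $x$ and $t_*<\infty$,
\[
\E\sup_{t\le t_*}\|U^j_{t,x}-U_{t,x}\|^2\to0,
\]
where $U$ is the solution in Theorem \ref{main}.
\end{theorem}

Let $F$ be a polynomial in the entries of finitely many $U_x$ and $U_x^*$. The generator of \eqref{sde}, which is minus the JIMWLK Hamiltonian with kernel \eqref{r}, is
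\begin{equation}\label{gen}
LF(U)=\frac12\int\sum_{a,\iota}\frac{d^2}{d\theta^2}F(U^\theta)\Big|_{\theta=0}dz .
\end{equation}
Laws of fields are identified with their finite-dimensional distributions.

\begin{theorem}\label{FP}
Let $\mu_0$ be the law of a field with $[U_0]_\gamma<\infty$. There is exactly one measurable family $(\mu_t)_{t\ge0}$ of laws of fields, with $[\,\cdot\,]_\gamma$ locally bounded in $t$, such that
\begin{equation}\label{fp}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds
\end{equation}
for all such polynomials $F$ and all $t\ge0$. It consists of the laws of the solution in Theorem \ref{main}.
\end{theorem}

To write the equations for multipoles, fix $p$ and $z$ and split each factor in \eqref{multi} at $z$:
\[
A_{2m-1}=G_{p_{2m-1}z},\qquad A_{2m}=G_{zp_{2m}},\qquad Q=\tau(A_1\cdots A_{2n}).
\]
Indices are taken modulo $2n$. Put $\rho_l=r(p_l,z)$ and $\delta_l=\rho_l-\rho_{l+1}$. For $i\ne j$ let $Q_{ij}=\tau(A_{i+1}\cdots A_j)$, with the product taken in cyclic order. Each $Q_{ij}$ is a multipole of order at most $n$, at points among $p_1,\dots,p_{2n},z$. Set
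\begin{equation}\label{D}
\mathcal D[Q](p,z)=\sum_{i<j}\delta_i\cdot\delta_j\,\big(Q-Q_{ij}Q_{ji}\big).
\end{equation}
Since $G_{xx}=1$, repeating a point turns a multipole of lower order into one of order $n$. Thus $\mathcal D[Q]$ is expressed through the single function $Q$ on $(\R^2)^{2n}$.

\begin{theorem}\label{fact}
Let $U^N$, $N\ge2$, be $\SU(N)$-valued solutions with $\sup_N[U^N_0]_\gamma<\infty$. Fix $n$, and suppose that $Q_0^N(p)$ converges in probability to a constant $q_0(p)$ for every $p\in(\R^2)^{2n}$. Then, for every $t$ and $p$, $Q^N_t(p)$ converges in probability to a constant $q_t(p)$, and
\begin{equation}\label{closed}
q_t(p)=q_0(p)+\int_0^t\int\mathcal D[q_s](p,z)\,dz\,ds .
\end{equation}
\end{theorem}

Since $|Q|\le1$, the expectation of any product of these multipoles converges to the product of their limits. For $n=1$, equation \eqref{closed} is \eqref{BK}.

\subsection{The proof of the statements}

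We use three lemmas, proved in Subsection \ref{lemmas}.

In the first lemma, each of the $n$ factors in \eqref{multi} may come from a different solution, with kernel $r$ or some $r^j$. All these solutions are driven by the same noise. The matrices $A_{2m-1},A_{2m}$ and the vectors $\rho_{2m-1},\rho_{2m}$ are then formed from the solution and the kernel of the $m$th factor.

\begin{lemma}\label{loop}
One has $dQ=\int\mathcal D[Q]\,dz\,dt+d\mathfrak m$, where $\mathfrak m$ is a martingale with
\[
d\langle\mathfrak m,\bar{\mathfrak m}\rangle=N^{-2}\int\Big\|\sum_i\delta_iC_i\Big\|^2dz\,dt,
\qquad C_i=A_{i+1}\cdots A_{i+2n}.
\]
The squared norm is summed over the two vector components. Moreover,
\begin{equation}\label{Dbound}
|\mathcal D[Q]|\le4n\sum_l|\rho_l|^2\|A_l-1\|,\qquad
\Big\|\sum_i\delta_iC_i\Big\|\le2\sum_l|\rho_l|\,\|A_l-1\| .
\end{equation}
These two bounds hold for arbitrary vectors $\rho_l$ with $\delta_l=\rho_l-\rho_{l+1}$.
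\end{lemma}

For $u\ge0$ on $\R^2\times\R^2$, write
\[
\mathcal B u(x,y)=\int M(x,y,z)\Big[\big(\sqrt{u(x,z)}+\sqrt{u(z,y)}\big)^2-u(x,y)\Big]dz,
\]
and let $|u|_\gamma=\sup_{x\ne y}u(x,y)|x-y|^{-2\gamma}$.

\begin{lemma}\label{comp}
Let $u_t(x,y)\ge0$ be measurable and vanish for $x=y$. Let $\sqrt{u_t}$ be $\gamma$-H\"older in each variable, with a constant independent of $t\le t_*$ and of the other variable. Suppose that, for a dense set of pairs $(x,y)$, the function $t\mapsto u_t(x,y)$ is absolutely continuous and
\[
\partial_tu_t(x,y)\le\mathcal Bu_t(x,y)+f(t)|x-y|^{2\gamma}\quad\text{for a.e. }t,
\]
where $f\ge0$ is integrable. Then
\[
|u_t|_\gamma\le e^{\chi_\gamma t}|u_0|_\gamma+\int_0^te^{\chi_\gamma(t-s)}f(s)\,ds,\qquad t\le t_* .
\]
\end{lemma}

The H\"older constant of $\sqrt{u_t}$ does not appear in the conclusion. This is what makes our estimates uniform in the regularization.

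Next, write \eqref{sde} as $dU_x=U_x(dZ_x+H_x\,dt)$, where $Z_{0,x}=0$ and
\begin{align}\label{ZH}
dZ_x&=\sum_a\int(e_a-G_{xz}e_aG_{zx})\,r(x,z)\cdot B^a(dz,dt),\\
H_x&=\int|r(x,z)|^2(S_{zx}G_{xz}-1)\,dz .\nonumber
\end{align}
These coefficients depend on $U$ only through $G$. For a kernel $r^j$ they are defined for every progressively measurable $\SU(N)$-valued field.

\begin{lemma}\label{lin}
Let $(Z,H)$ be given by \eqref{ZH} at a fixed $x$, for a field and a kernel for which it is defined as above. The solution of $dV=V(dZ+H\,dt)$ with $V_0\in\SU(N)$ stays in $\SU(N)$. If $V'$ corresponds to another such pair $(Z',H')$ and $V_0'=V_0$, then
\[
\E\|V_t-V_t'\|^2\le2\int_0^t\E\|H_s-H_s'\|\,ds+2\big(\E\|Z_t-Z_t'\|^2\,\E\|Z_t'\|^2\big)^{1/2}.
\]
\end{lemma}

\begin{corollary}\label{ov}
Let $U,U'$ be solutions driven by the same noise. Their overlap satisfies
\begin{equation}\label{Teq}
dT_{xy}=\int M(x,y,z)\big[T_{xz}T_{zy}-T_{xy}\big]dz\,dt+d\mathfrak m_{xy}.
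\end{equation}
For $u_t(x,y)=\E\|G_{xy}-G'_{xy}\|^2$ one has
\begin{equation}\label{uineq}
\partial_tu_t\le\mathcal Bu_t,\qquad
\frac{d}{dt}\E|\mathfrak m_{xy}|^2\le C_\gamma N^{-2}|u_t|_\gamma\,|x-y|^{2\gamma}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{loop} with $(A_1,\dots,A_4)=(G_{xz},G_{zy},G'_{yz},G'_{zx})$. Then $\delta_2=\delta_4=0$, $\delta_3=-\delta_1$ and $|\delta_1|^2=M$. Also $Q_{13}=T_{zy}$ and $Q_{31}=T_{xz}$. This gives \eqref{Teq}.

If $|w_i|\le1$ and $\nu_i=1-\re w_i$, then $(\im w_i)^2\le2\nu_i$. Hence
\begin{equation}\label{elem}
1-\re(w_1w_2)=\nu_1+\nu_2-\nu_1\nu_2+\im w_1\im w_2\le(\sqrt{\nu_1}+\sqrt{\nu_2})^2 .
\end{equation}
Since $u=2\E(1-\re T)$, the first bound in \eqref{uineq} follows from \eqref{Teq}, \eqref{elem} and Minkowski's inequality.

Finally, $C_1-C_3$ is the commutator of the unitaries $A_2A_3$ and $A_4A_1$. Therefore $\E\|C_1-C_3\|^2\le4\min\{u(x,z),u(z,y)\}$. The integral of $M\min(|x-z|,|z-y|)^{2\gamma}$ is finite, and by scaling it is a constant times $|x-y|^{2\gamma}$. This proves the second bound.
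\end{proof}

\begin{remark}\label{metric}
For any two fields, the identity $G_{xy}=G_{xz}G_{zy}$ shows that $\sqrt u$ is a pseudometric on $\R^2$. Thus the bracket in $\mathcal Bu$ is nonnegative. It is at most $4u(x,z)+4\sqrt{u(x,z)u(x,y)}$, and the same holds with $u(z,y)$ in place of $u(x,z)$. Using whichever of $x,y$ is closer to $z$, we obtain
\begin{equation}\label{Bcrude}
0\le\mathcal Bu(x,y)\le C_\gamma|u|_\gamma|x-y|^{2\gamma}.
\end{equation}
This holds for every measurable $u$ whose square root is a pseudometric.
\end{remark}

\begin{proof}[Proof of Theorems \ref{main} and \ref{reg}]
\emph{Stability and uniqueness.} The function $\sqrt{u_t}$ in Corollary \ref{ov} is $\gamma$-H\"older in each variable, with constant $[U_t]_\gamma+[U_t']_\gamma$. Lemma \ref{comp} and \eqref{uineq} give \eqref{stab}. If $U_0=U_0'$, then $G=G'$, so the coefficients \eqref{ZH} agree. Lemma \ref{lin} gives $U=U'$.

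\emph{The regularized equation.} Fix $j$. Given a progressively measurable $\SU(N)$-valued field $U$, form $(Z_x,H_x)$ with the kernel $r^j$. Let $V_x$ solve the linear equation in Lemma \ref{lin} with $V_{0,x}=U_{0,x}$. Jointly measurable versions of the integrals and limits used here exist by \cite{SY}.

All coefficients are polynomials in unitary matrices, and $\sup_x\int|r^j(x,z)|^2dz<\infty$. The It\^o isometry and Gronwall's lemma therefore give
\[
\sup_x\E\|V_{t,x}-V'_{t,x}\|^2\le C\int_0^t\sup_z\E\|U_{s,z}-U'_{s,z}\|^2ds,\qquad t\le t_*,
\]
with $C=C(j,N,t_*)$. Picard iteration yields a unique fixed point $U^j$ on $[0,\infty)$.

\emph{A uniform bound.} Let $u_t(x,y)=\E\|G^j_{xy}-1\|^2$ and $M^j=|r^j(x,z)-r^j(y,z)|^2$. Lemma \ref{loop} gives \eqref{Teq} for the dipole of $U^j$, with $M^j$ in place of $M$. By Definition \ref{regdef}(a),
\[
|\partial_tu_t(x,y)|\le4\int M^jdz\le C_j\min(1,|x-y|^2).
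\]
So $[U_t^j]_\gamma$ is locally bounded for each $j$. By \eqref{elem}, Definition \ref{regdef}(b) and the nonnegativity in Remark \ref{metric}, we have $\partial_tu_t\le\Lambda\mathcal Bu_t$. Lemma \ref{comp}, with time rescaled, gives
\begin{equation}\label{unif}
[U^j_t]_\gamma^2\le e^{\Lambda\chi_\gamma t}[U_0]_\gamma^2 .
\end{equation}

\emph{Convergence of $G^j$.} Fix $x\ne y$ and put $u^{jj'}_t(x,y)=\E\|G^j_{xy}-G^{j'}_{xy}\|^2$. Apply Lemma \ref{loop} to $\tau(G^j_{xy}G^{j'}_{yx})$. In this case
\[
(\rho_1,\dots,\rho_4)=\big(r^j(x,z),\,r^j(y,z),\,r^{j'}(y,z),\,r^{j'}(x,z)\big).
\]
In $\mathcal D$, replace these vectors by their limits as $j,j'\to\infty$, keeping the matrices unchanged. The result is $M[T_{xz}T_{zy}-T_{xy}]$, where $T$ is the overlap of $U^j$ and $U^{j'}$.

All traces are bounded by one, so the error of this replacement tends to zero for almost every $z$. By \eqref{Dbound} and \eqref{unif}, its expected modulus for $t\le t_*$ is at most
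\[
C\sum_{w\in\{x,y\}}\bar r(w,z)^2\min(1,|w-z|)^\gamma ,
\]
which is integrable by \eqref{dom}. Dominated convergence and \eqref{elem} give
\[
u^{jj'}_t(x,y)\le\int_0^t\mathcal Bu_s^{jj'}(x,y)\,ds+o(1).
\]

Let $\bar u=\limsup_{j,j'\to\infty}u^{jj'}$. Then $\sqrt{\bar u_t}$ is a pseudometric, and $|\bar u_t|_\gamma$ is locally bounded by \eqref{unif}. Remark \ref{metric} and \eqref{unif} provide a common integrable majorant for the integrands of $\mathcal Bu^{jj'}_s(x,y)$. The reverse Fatou lemma and \eqref{Bcrude} now give
\[
|\bar u_t|_\gamma\le C_\gamma\int_0^t|\bar u_s|_\gamma\,ds .
\]
Hence $\bar u=0$.

\emph{Convergence of $U^j$.} Fix $x$. The integrands in \eqref{ZH}, formed from $U^j$ and $r^j$, converge in mean square for each $t$ and almost every $z$. They are dominated by means of \eqref{coef}, \eqref{unif} and \eqref{dom}. Thus $Z^j_{t,x}$ is Cauchy in $L^2$, and $H^j_x$ is Cauchy in $L^1(dt\otimes\mathbb P)$ on $[0,t_*]$. By Lemma \ref{lin}, $U^j_{t,x}$ is Cauchy in $L^2$.

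The same domination, together with Doob's and Minkowski's inequalities, shows that both integrals in \eqref{sde} converge in $L^2(\mathbb P;C[0,t_*])$. The limit field takes values in $\SU(N)$, obeys \eqref{unif}, and solves \eqref{sde}. Using \eqref{ex} proves existence. By uniqueness, every regularization has the same limit.
\end{proof}

For Theorem \ref{FP} we need the superposition principle on $\R^\infty$, see \cite[Section 7.1]{Tre}.

\begin{proposition}\label{super}
Let $b_i,a_{ij}$ be Borel functions on $\R^\infty$, with $(a_{ij})$ symmetric and nonnegative definite. Let $(\mu_t)_{t\le t_*}$ be a weakly continuous family of probability measures such that each coefficient belongs to $L^2(d\mu_t\,dt)$. Suppose that $(\mu_t)$ solves the Fokker--Planck equation for $\sum b_i\partial_i+\frac12\sum a_{ij}\partial_i\partial_j$ on smooth cylinder functions. Then the corresponding martingale problem has a solution with continuous paths and marginals $\mu_t$.
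\end{proposition}

\begin{proof}[Proof of Theorem \ref{FP}]
Existence follows from It\^o's formula. For uniqueness, let $(\mu_t)$ satisfy \eqref{fp}, and let $\mathbb D$ be the set of dyadic points of $\R^2$. Regard $\mu_t$ as a measure on the compact set $\SU(N)^{\mathbb D}\subset\R^\infty$.

For $X$ in this set, let $U_z(X)$ be the limit of $X_{2^{-m}\lfloor2^mz\rfloor}$ as $m\to\infty$, and put $U_z(X)=1$ if there is no limit. This function is jointly Borel, and $U_z(X)=X_z$ on $\mathbb D$. For each $z$, the H\"older bound makes the successive differences summable in $L^2(\mu_t)$. Thus $U(X)$ is a field with law $\mu_t$.

The drift and covariance coefficients of \eqref{sde} at points of $\mathbb D$ are now Borel functions of $X$; we set them to zero on the null set where some defining integral diverges. By \eqref{coef}, the bound $\|U_x-U_z\|\le2$ and Minkowski's inequality, they lie in $L^2(d\mu_t\,dt)$. Polynomials approximate smooth cylinder functions in $C^2$ on compact sets. So \eqref{fp} extends to such functions and implies weak continuity. Proposition \ref{super} gives a process $X_t$ with marginals $\mu_t$.

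Choose positive weights on the coordinates so that its martingale part is square integrable in the weighted $\ell^2$ space. The covariance of this martingale is the one generated by the noise coefficient in \eqref{sde}. By the representation theorem \cite[Theorem 8.2]{DZ}, on an extension of the probability space it is the stochastic integral of that coefficient against a cylindrical Wiener process. Hence $U(X_t)$ satisfies \eqref{sde} for all $x\in\mathbb D$.

Let $U'$ be the solution from Theorem \ref{main} with this noise and the initial field $U(X_0)$. The proof of Corollary \ref{ov} for a pair $(x,y)$ uses the equation only at $x$ and $y$. Lemma \ref{comp}, with the dense set $\mathbb D^2$, gives $G=G'$. Lemma \ref{lin} then gives $X_{t,x}=U'_{t,x}$ for $x\in\mathbb D$. The field $U'$ was constructed by Picard iterations and a limit, so its law is determined by $\mu_0$. The same is therefore true of $\mu_t$.
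\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
Fix $t_*$. Constants $C$ may depend on $n,\gamma,t_*$ and $\sup_N[U_0^N]_\gamma$, but not on $p$ or $N$. Let $\tilde Q^{N'}$ be the multipole of an independent copy of $U^{N'}$, and set
\[
v_t(p)=\limsup_{N,N'\to\infty}\E|Q_t^N(p)-\tilde Q_t^{N'}(p)| .
\]
Then $v_0=0$ and $v_t\le2$. We show that $v_t=0$.

By Lemma \ref{loop} and Theorem \ref{main}, the martingale terms tend to zero in $L^2$. When all kernels equal $r$, we may use $k(p_l-z)$ in place of $\rho_l$ in \eqref{Dbound}, since this leaves every $\delta_l$ unchanged. For $0<\kappa\le1/2$, let $O_\kappa$ be the union of the discs of radius $\kappa$ centred at the $p_l$. Its area is at most $2n\pi\kappa^2$, so
\[
\int_{O_\kappa}\E|\mathcal D[Q^N_s]|\,dz\le C\sum_l\int_{O_\kappa}|z-p_l|^{\gamma-2}dz\le C\kappa^\gamma .
\]
Outside $O_\kappa$ we use $\sum_{i<j}|\delta_i||\delta_j|\le n\sum_iM(p_i,p_{i+1},z)$. The difference between $Q-Q_{ij}Q_{ji}$ and its counterpart for $\tilde Q$ is bounded by the sum of three differences of multipoles.

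Put $R=R(p)=2+\max_l|p_l|$. For $0\le\beta\le1$,
\begin{equation}\label{log}
\int_{O_\kappa^c}M(p_i,p_{i+1},z)(R+|z|)^\beta dz\le CR^\beta\log(R/\kappa).
\end{equation}
Indeed, on $|z|\le2R$ use $M\le2|k(p_i-z)|^2+2|k(p_{i+1}-z)|^2$, and on $|z|>2R$ use $M\le CR^2|z|^{-4}$.

Let $w_\beta(t)=\sup_{s\le t}\sup_pv_s(p)R(p)^{-\beta}$. The reverse Fatou lemma and \eqref{log} give
\[
v_t(p)\le C\kappa^\gamma+CR^\beta\log(R/\kappa)\int_0^tw_\beta(s)\,ds .
\]
For $\beta<\beta'\le1$ we have $R^{\beta-\beta'}\log R\le(\beta'-\beta)^{-1}$. Hence
\[
w_{\beta'}(t)\le C\kappa^\gamma+C\Big(\frac1{\beta'-\beta}+\log\frac1\kappa\Big)\int_0^tw_\beta(s)\,ds .
\]
We iterate this as in Ovcyannikov's method \cite{Trv}, taking $\kappa=e^{-m}$ and $\beta=0,1/m,\dots,1$. Since $w_0\le2$, the result is
\[
w_1(t)\le Ce^{-\gamma m+2Cmt}+\frac{2(2Cmt)^m}{m!}.
\]
Both terms vanish as $m\to\infty$ if $2Ct<\min(\gamma,1/e)$. The constant $C$ and the bound $v\le2$ are valid throughout $[0,t_*]$. Finitely many repetitions therefore give $v=0$ on $[0,t_*]$.

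It follows that $\E Q_t^N(p)$ is a Cauchy sequence and that $\E|Q_t^N(p)-\E Q_t^N(p)|\to0$. This proves convergence to a constant $q_t(p)$. Take expectations in Lemma \ref{loop} and use \eqref{Dbound} as a majorant to obtain \eqref{closed}.
\end{proof}

\subsection{The proof of Lemmas \ref{loop}, \ref{comp} and \ref{lin}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{loop}]
We apply It\^o's formula to the polynomial $Q$. Its noise coefficient and drift are obtained by differentiating along \eqref{curve}, simultaneously for all the solutions involved. Fix $z,a,\iota$, and for the moment let $\rho_l,\delta_l$ denote the $\iota$th components. Under \eqref{curve}, the $m$th factor of $Q$ becomes
\[
e^{-\theta\rho_{2m-1}e_a}\,A_{2m-1}\,e^{\theta\delta_{2m-1}e_a}\,A_{2m}\,e^{\theta\rho_{2m}e_a}.
\]
Consequently $Q$ becomes $\tau\big(\prod_{l=1}^{2n}A_le^{\theta\delta_le_a}\big)$.

The first derivative at zero is $\sum_i\delta_i\tau(e_aC_i)$, and \eqref{fierz} gives the stated bracket. Half the second derivative, summed over $a$ by \eqref{fierz}, is
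\[
-\frac12\sum_i\delta_i^2\,Q-\sum_{i<j}\delta_i\delta_j\,Q_{ij}Q_{ji}.
\]
Since $\sum_i\delta_i=0$, we have $-\frac12\sum_i\delta_i^2=\sum_{i<j}\delta_i\delta_j$. Summing over $\iota$ gives \eqref{D}.

For the bounds, put $a_l=\|A_l-1\|$. Let $\Phi_{ij}=Q-Q_{ij}Q_{ji}$ for $i\ne j$, and $\Phi_{ii}=0$. Passing from $\Phi_{l-1,j}$ to $\Phi_{lj}$ moves $A_l$ from one trace to the other, where an empty product has trace one. Hence $|\Phi_{lj}-\Phi_{l-1,j}|\le2a_l$. The matrix $\Phi$ is symmetric, and summation by parts gives
\[
\mathcal D[Q]=\frac12\sum_{l,m}\rho_l\cdot\rho_m\,\big(\Phi_{lm}-\Phi_{l-1,m}-\Phi_{l,m-1}+\Phi_{l-1,m-1}\big).
\]
The last factor has modulus at most $4\min(a_l,a_m)$. So
\[
|\mathcal D[Q]|\le\sum_{l,m}\big(|\rho_l|^2a_l+|\rho_m|^2a_m\big)=4n\sum_l|\rho_l|^2a_l .
\]
Likewise $\sum_i\delta_iC_i=\sum_l\rho_l(C_l-C_{l-1})$. The difference $C_l-C_{l-1}$ is a commutator of $A_l$ with a unitary, so its norm is at most $2a_l$. This proves \eqref{Dbound}, which also shows that $\mathfrak m$ is square integrable.
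\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $K$ be the H\"older constant and put $m(t)=|u_t|_\gamma\le K^2$. By continuity, the supremum defining $m(t)$ may be taken over a countable dense set of pairs at which the differential inequality holds.

Fix such a pair, let $\ell=|x-y|$, and take $0<\kappa<1/2$. If $|z-x|\le\kappa\ell$, then $M\le C|z-x|^{-2}$, and the bracket in $\mathcal Bu_t$ has modulus at most $8K^2|z-x|^\gamma\ell^\gamma$. The same bounds hold near $y$. The two discs of radius $\kappa\ell$ thus contribute at most $CK^2\kappa^\gamma\ell^{2\gamma}$.

Let $\lambda_\kappa$ be the integral of $M$ outside these discs. It is finite, and it does not depend on $(x,y)$ because $M\,dz$ is invariant under similarities. Over the same region, \eqref{chi} gives
\[
\int M\big(\sqrt{u_t(x,z)}+\sqrt{u_t(z,y)}\big)^2dz\le(\lambda_\kappa+\chi_\gamma)\,m(t)\,\ell^{2\gamma}.
\]
Therefore
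\[
\partial_tu_t(x,y)+\lambda_\kappa u_t(x,y)\le\big[(\lambda_\kappa+\chi_\gamma)m(t)+f(t)+CK^2\kappa^\gamma\big]\ell^{2\gamma}.
\]
Integrate and take the supremum over the pairs:
\[
e^{\lambda_\kappa t}m(t)\le m(0)+\int_0^te^{\lambda_\kappa s}\big[(\lambda_\kappa+\chi_\gamma)m(s)+f(s)+CK^2\kappa^\gamma\big]ds .
\]
When Gronwall's lemma is applied to $e^{\lambda_\kappa t}m(t)$, the rate $\lambda_\kappa$ cancels:
\[
m(t)\le e^{\chi_\gamma t}m(0)+\int_0^te^{\chi_\gamma(t-s)}\big(f(s)+CK^2\kappa^\gamma\big)ds .
\]
Now let $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
The martingale $Z$ is anti-Hermitian and traceless. By \eqref{fierz},
\[
dZ\,dZ=\int|r(x,z)|^2\big(S_{zx}G_{xz}+S_{xz}G_{zx}-2\big)dz\,dt=(H+H^*)\,dt .
\]
Hence $d(VV^*)=0$. Also $\tr H$ is real, so $d\log\det V=\tr H\,dt-\frac12\tr(dZ\,dZ)=0$. Thus $V_t\in\SU(N)$.

The finite variation part of $d(VV'^*)$ is
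\[
V\big[(H+H'^*)\,dt-dZ\,dZ'\big]V'^*=V\big[(H-H')\,dt-(dZ-dZ')\,dZ'\big]V'^* .
\]
Take the trace and the expectation, and use $\|V-V'\|^2=2-2\re\tau(VV'^*)$. The Cauchy--Schwarz inequality and the It\^o isometry give the claimed bound.
\end{proof}

\section{The Balitsky--Kovchegov Equation}

\subsection{Solving the equation}

By a \emph{solution} of \eqref{BK} we mean a complex function $s_t(x,y)$ that satisfies its integral form, with $|s_t|\le1$ and $s_t(x,x)=1$. We also require that $s_t$ be $\gamma$-H\"older on $\R^2\times\R^2$, with a constant locally bounded in $t$. The integral in \eqref{BK} then converges absolutely.

If $w_1,w_2,w_1',w_2'$ lie in the closed unit disc and $h\in\mathbb C$, then
\begin{equation}\label{sq}
2\re\big[\bar h\,(w_1w_2-w_1'w_2'-h)\big]\le\big(|w_1-w_1'|+|w_2-w_2'|\big)^2-|h|^2 .
\end{equation}
This follows from $2\re[\bar h(w-h)]\le|w|^2-|h|^2$.

\begin{theorem}\label{BKu}
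Two solutions of \eqref{BK} with the same initial datum coincide.
\end{theorem}

\begin{proof}
By \eqref{sq}, $u_t=|s_t-s_t'|^2$ satisfies $\partial_tu_t\le\mathcal Bu_t$. Apply Lemma \ref{comp}.
\end{proof}

\begin{theorem}\label{rate}
For each $N\ge2$, let $U^N,U'^N$ be solutions of \eqref{sde} driven by the same noise, and let $T^N$ be their overlap. Put $\omega(x,y)=\min(1,|x-y|)^{2\gamma}$. Suppose that there are a constant $K$ and a deterministic function $s_0$ such that
\begin{equation}\label{hyp}
\E\|U^N_{0,x}-U^N_{0,y}\|^2\le K^2\omega(x,y),\qquad
\E|T^N_{0,xy}-s_0(x,y)|^2\le\frac{K^2}{N^2}\,\omega(x,y),
\end{equation}
and that the first bound also holds for $U'^N_0$. Then \eqref{BK} has a solution $s$ on $[0,\infty)$ with datum $s_0$, and for all $t,x,y,N$,
\begin{align}
\E|T^N_{t,xy}-s_t(x,y)|^2&\le CK^2e^{Ct}N^{-2}|x-y|^{2\gamma},\label{var}\\
|\E T^N_{t,xy}-s_t(x,y)|&\le CK^2e^{Ct}N^{-2}|x-y|^{\gamma}.\label{bias}
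\end{align}
The constant $C$ depends only on $\gamma$. For $U'^N\equiv1$ these are bounds for the dipole $S^N$.
\end{theorem}

\begin{proof}
Let $\sigma\in\{\gamma,\gamma/2\}$. The bounds \eqref{hyp} remain true with $|x-y|^{2\sigma}$ in place of $\omega$, and $[U_0^N,U_0'^N]_\sigma\le2K$. By \eqref{stab} and \eqref{uineq},
\begin{equation}\label{noise}
\frac d{dt}\E|\mathfrak m^N_{xy}|^2\le CK^2e^{\chi_\sigma t}N^{-2}|x-y|^{2\sigma}.
\end{equation}

Let $\tilde T^{N'}$ be the overlap of an independent copy of the system with $N'$ colours, and put $u_t=\E|T^N_t-\tilde T^{N'}_t|^2$. By Theorem \ref{main}, $\sqrt{u_t}$ has the H\"older property required in Lemma \ref{comp}. It\^o's formula, \eqref{Teq}, \eqref{sq} and \eqref{noise} give
\[
\partial_tu_t(x,y)\le\mathcal Bu_t(x,y)+CK^2e^{\chi_\sigma t}(N^{-2}+N'^{-2})|x-y|^{2\sigma}.
\]
Lemma \ref{comp} yields
\begin{equation}\label{cauchy}
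|u_t|_\sigma\le CK^2(1+t)e^{\chi_\sigma t}(N^{-2}+N'^{-2}).
\end{equation}

By independence, $T_t^N$ converges in mean square to a deterministic function $s_t$, which inherits the H\"older bound. We can pass to the limit in the expectation of \eqref{Teq}. Indeed, on bounded time intervals the expected bracket is bounded by a constant times $\min(1,|x-z|,|z-y|)^\gamma$, uniformly in $N$. So $s$ solves \eqref{BK}. Letting $N'\to\infty$ in \eqref{cauchy} proves \eqref{var}, and also its version with $|x-y|^\gamma$ on the right.

Put $\Delta=T^N-s$ and $b=\E\Delta$. Then
\[
\partial_tb(x,y)=\int M\big[b(x,z)s(z,y)+s(x,z)b(z,y)-b(x,y)\big]dz+g(x,y),
\]
where $g(x,y)=\int M\,\E[\Delta_{xz}\Delta_{zy}]\,dz$. The case $\sigma=\gamma/2$ of the preceding estimate gives
\begin{align*}
|g(x,y)|&\le CK^2e^{Ct}N^{-2}\int M|x-z|^{\gamma/2}|z-y|^{\gamma/2}dz\\
&\le CK^2e^{Ct}N^{-2}|x-y|^\gamma .
\end{align*}
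Use $|s|\le1$, $2\re[\bar b(w-b)]\le|w|^2-|b|^2$ and $2|b||g|\le|b|^2+|g|^2$. They show that $u_t=e^{-t}|b_t|^2$ satisfies $\partial_tu_t\le\mathcal Bu_t+|g|^2$. Also $|u_0|_\gamma\le\beta_N^2$, where
\[
\beta_N=\sup_{x\ne y}|\E T^N_{0,xy}-s_0(x,y)|\,|x-y|^{-\gamma}.
\]
Lemma \ref{comp} therefore gives
\begin{equation}\label{biasfull}
|\E T^N_{t,xy}-s_t(x,y)|\le Ce^{Ct}\big(\beta_N+K^2N^{-2}\big)|x-y|^\gamma .
\end{equation}
This is \eqref{bias} whenever \eqref{bias} holds at $t=0$; see Remark \ref{initial}.
\end{proof}

\begin{remark}[Hypothesis for the bias bound]\label{initial}
The assertion \eqref{bias}, and the $O(N^{-2})$ bias quoted in the abstract and the introduction, are made under the additional initial condition
\begin{equation}\label{hyp2}
|\E T^N_{0,xy}-s_0(x,y)|\le K^2N^{-2}|x-y|^\gamma .
\end{equation}
Up to the constant, this is \eqref{bias} at $t=0$, so it is necessary. Under \eqref{hyp} alone, the conclusions are \eqref{var} and \eqref{biasfull}, with $\beta_N\le K/N$.
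\end{remark}

\subsection{Properties of the limit}

\begin{corollary}
Assume \eqref{hyp} and \eqref{hyp2} with $U'^N\equiv1$. For fixed points $x_i,y_i$,
\[
\E\prod_{i=1}^nS^N_{t,x_iy_i}=\prod_{i=1}^ns_t(x_i,y_i)+O(e^{Ct}N^{-2}),
\]
uniformly in $t\ge0$. In particular, the error tends to zero uniformly for $t\le C^{-1}\log N$.
\end{corollary}

\begin{proof}
Expand the product to first order about the values of $s_t$. Its first and second derivatives are bounded by one on the closed unit polydisc. Use \eqref{bias} for the linear terms and \eqref{var} for the remainder.
\end{proof}

We now check the hypotheses for the McLerran--Venugopalan state \cite{MV}. Let $\varphi\in L^2(\R^2)$ be real, and suppose that
\[
\Gamma(x-y):=\frac12\int\big(\varphi(x-z)-\varphi(y-z)\big)^2dz\le K_1\,\omega(x,y).
\]
The screened Coulomb potential, with Fourier transform proportional to $(|\xi|^2+m^2)^{-1}$, $m>0$, satisfies this for every $\gamma<1$. Let $W^a$, $a\ge1$, be independent scalar white noises, independent of $B$. Define $U_{0,x}=V_{1,x}$, where $V_{0,x}=1$ and, in the Stratonovich sense,
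\[
dV_{\zeta,x}=V_{\zeta,x}\circ\sum_{a\ge1}e_a\int\varphi(x-z)\,W^a(dz,d\zeta),\qquad0\le\zeta\le1 .
\]

Without $e_0$, the right-hand sides in \eqref{fierz} become $-\tau(X)1+N^{-2}X$ and $N^{-2}(\|X\|^2-|\tau(X)|^2)$. So the dipole of $V$ obeys
\[
dS=-(1-N^{-2})\Gamma S\,d\zeta+d\mathfrak m,\qquad
d\langle\mathfrak m,\bar{\mathfrak m}\rangle=2\Gamma N^{-2}(1-|S|^2)\,d\zeta .
\]
At $\zeta=1$ this gives $\E S=e^{-(1-N^{-2})\Gamma}$, and hence
\[
\E\|U_{0,x}-U_{0,y}\|^2\le2\Gamma,\qquad |\E S-e^{-\Gamma}|\le\frac{\Gamma}{N^2},\qquad
\E|S-\E S|^2\le\frac{2\Gamma}{N^2}.
\]
Thus \eqref{hyp} and \eqref{hyp2} hold with $s_0=e^{-\Gamma}$. If $\Gamma(x-y)>0$, the same equations show that $N^2\E|S-\E S|^2$ and $N^2(\E S-e^{-\Gamma})$ have positive limits. The powers of $N$ in \eqref{var} and \eqref{bias} therefore cannot be improved in general.

For a multipole of $V$, the calculation in Lemma \ref{loop} applies with insertions only between the factors $G$. The drift is a constant multiple of that multipole, plus a linear combination of products of multipoles of lower order, plus $O(N^{-2})$. The martingale has variance $O(N^{-2})$. By induction on the order, every multipole converges to a constant. So Theorem \ref{fact} applies to this state for every $n$.

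\subsection{Concluding remarks}

The drift in Lemma \ref{loop} is a compact form of the multipole equations of the physics literature \cite{Bal,JK,DMMX}. Pairs of Wilson-line fields driven by a common noise were used by Iancu and Triantafyllopoulos \cite{IT} to describe particle production; here they serve to prove stability. The weights $|x-y|^{2\gamma}$ are the familiar power eigenfunctions of the linearized (BFKL) equation, see \cite{MP}. Deriving a variance of order $N^{-2}$ from \eqref{fierz} is standard for Brownian motion on the unitary group, see \cite{Lev}. Our contribution is the control of the singular, scale-invariant interaction on the whole plane, uniformly in $N$.

Three limitations should be noted. Theorem \ref{FP} uses the equations for all polynomials in the Wilson lines; we do not claim uniqueness from the equations for traces alone. For multipoles of order at least two we prove convergence without a rate. Finally, the bounds in Theorem \ref{rate} grow exponentially in $t$, so they do not compare the JIMWLK and BK evolutions as $t\to\infty$ at fixed $N$.

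\end{document}
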